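\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{result}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Li}{L^\infty}

\begin{document}
\title[Optimal rates of convergence for homogenization]{Optimal rates of convergence for homogenization of multiscale weakly coupled Hamilton--Jacobi systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

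\begin{abstract}
We determine the optimal rate in the periodic homogenization of convex weakly coupled Hamilton--Jacobi systems with slow and fast variables. For semiconcave data and cooperative coupling we improve the known rate $O(\sqrt\ep)$ to $O(\ep^{2/3})$. This is new also for a single equation, and it is optimal even for real analytic data. Without either of these conditions we show that $O(\sqrt\ep)$ is optimal at fixed positive times.
\end{abstract}

\maketitle

\section{Introduction}

The periodic homogenization of Hamilton--Jacobi equations goes back to \cite{LPV,Ev}, and the first rate, $O(\ep^{1/3})$, is due to \cite{CDI}. For convex Hamiltonians $H(x/\ep,p)$, Tran and Yu \cite{TY} obtained the optimal rate $O(\ep)$, after progress in \cite{MTY,Co}. For convex Hamiltonians $H(x,x/\ep,p)$ with a slow variable, Han and Jang \cite{HJ} proved the rate $O(\sqrt\ep)$. Mitake and Ni \cite{MN} extended it to weakly coupled systems, and pointed out that its optimality for $t>\sqrt\ep$ was open, even for one equation. The rate $O(\ep)$ holds for a class of one-dimensional multiscale equations \cite{Tu}, but to our knowledge $1/2$ has remained the best exponent in higher dimensions, also for smooth uniformly convex Hamiltonians. See \cite{DEHZ,LTZ,MNT} for related problems, and \cite{LWZ} for a recent account which covers the viscous and nonconvex cases.

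We study the system considered in \cite{MN}:
\begin{equation}\label{E}\tag{E$_\ep$}
\left\{
\begin{aligned}
&\partial_t u_i^\ep+H_i\Big(x,\frac x\ep,Du_i^\ep,\bu^\ep\Big)=0&&\text{in }\R^n\times(0,T),\\
&u_i^\ep(\cdot,0)=\varphi_i&&\text{on }\R^n,
\end{aligned}
\right.
\end{equation}
where $i\in\{1,\dots,m\}$, $\ep\in(0,1)$ and $\bu^\ep=(u_1^\ep,\dots,u_m^\ep)$. We write $\T^n=\R^n/\Z^n$, $\bH=(H_1,\dots,H_m)$ and $|\bu|=\max_i|u_i|$. Solutions are always bounded, uniformly continuous viscosity solutions. The standing assumptions on $H_i:\R^n\times\T^n\times\R^n\times\R^m\to\R$ and $\varphi_i$ are the following.
\begin{itemize}
\item[(H1)] $H_i$ is bounded and uniformly continuous on $\{|p|\le R,\ |\bu|\le R\}$ for every $R>0$, and $\varphi_i$ is bounded and Lipschitz.
\item[(H2)] $H_i(x,y,p,\mathbf 0)\to+\infty$ as $|p|\to\infty$, uniformly in $(x,y)$.
\item[(H3)] $H_i$ is convex in $p$.
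\item[(H4)] $H_i$ is Lipschitz in $x$, uniformly in $(y,p,\bu)$.
\item[(H5)] $H_i$ is Lipschitz in $\bu$ with a constant $\Theta>0$, uniformly in $(x,y,p)$.
\end{itemize}

For two points $z^0,z^1$ and $\theta\in[0,1]$, put $z^\theta=(1-\theta)z^0+\theta z^1$. Let $\alpha\in[1,2]$. A function $f$ on a convex set is \emph{$\alpha$-semiconcave} if, for some $K$ and all $z^0,z^1,\theta$,
\[
\Delta f:=(1-\theta)f(z^0)+\theta f(z^1)-f(z^\theta)\le K\theta(1-\theta)|z^1-z^0|^\alpha .
\]
Lipschitz functions are $1$-semiconcave, and $\alpha=2$ gives the usual notion. When $\alpha>1$ we use three further conditions.
\begin{itemize}
\item[(S1)] For every $R>0$ there is $K_R$ such that, whenever $|p^0|,|p^1|,|\bu^0|,|\bu^1|\le R$,
\begin{align*}
H_i(x^\theta,y,p^\theta,\bu^\theta)\le{}&(1-\theta)H_i(x^0,y,p^0,\bu^0)+\theta H_i(x^1,y,p^1,\bu^1)\\
&+K_R\,\theta(1-\theta)\big(|x^1-x^0|+|\bu^1-\bu^0|\big)^\alpha .
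\end{align*}
\item[(S2)] The coupling is cooperative: $H_i$ is nonincreasing in $u_j$ for $j\ne i$.
\item[(S3)] $\varphi_i$ is $\alpha$-semiconcave.
\end{itemize}
Condition (S1) expresses the $\alpha$-semiconcavity of the Lagrangian in $(x,\bu)$, and requires no regularity in $y$. It holds with $\alpha=2$ if, on each set $\{|p|,|\bu|\le R\}$, the second derivatives of $H_i$ in $(x,p,\bu)$ are bounded and $D_p^2H_i$ is uniformly positive definite. Indeed, adding a large quadratic form in $(x,\bu)$ then makes $H_i$ jointly convex. It also holds for $H_i=h_i(y,p)+F_i(x,y,\bu)$, where $h_i$ is merely convex in $p$ and $F_i$ is uniformly $C^{1,\alpha-1}$ in $(x,\bu)$.

\begin{definition}
As in \cite{CLL,MN}, the effective Hamiltonian $\bar H_i(x,p,\bu)$ is the only constant for which the cell problem
\[
H_i(x,y,p+D\chi(y),\bu)=\bar H_i(x,p,\bu)\quad\text{in }\T^n
\]
has a solution $\chi$. Such a $\chi$ is called a corrector.
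\end{definition}

The limit $\bar\bu$ of $\bu^\ep$ solves
\begin{equation}\label{E0}\tag{$\bar{\mathrm E}$}
\partial_t\bar u_i+\bar H_i(x,D\bar u_i,\bar\bu)=0\quad\text{in }\R^n\times(0,T),\qquad \bar u_i(\cdot,0)=\varphi_i .
\end{equation}
In the whole paper we set
\[
\beta:=\frac{\alpha}{1+\alpha}\in\Big[\frac12,\frac23\Big].
\]

\begin{result}\label{thm1}
Let $\alpha\in[1,2]$. Assume {\rm(H1)--(H5)} and, if $\alpha>1$, also {\rm(S1)--(S3)}. There is $C>0$, depending only on $n$, $\alpha$, $\bH$, the initial data and $T$, such that for all $\ep\in(0,1)$ and $(x,t)\in\R^n\times[0,T]$,
\[
|\bu^\ep(x,t)-\bar\bu(x,t)|\le
\begin{cases}
C\big(t\ep^\beta+(t\ep)^{2/3}\big)&\text{if }t\ge\sqrt\ep,\\
C\min\{t,\ep\}&\text{if }t<\sqrt\ep.
\end{cases}
\]
In particular $\|\bu^\ep-\bar\bu\|_{\Li}\le C\ep^{2/3}$ when $\alpha=2$. If $\bH$ does not depend on $\bu$, then {\rm(S3)} is not needed.
\end{result}

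For $\alpha=1$ the first bound is of order $t\sqrt\ep$, and we recover the estimates of \cite{HJ,MN}. For every $\alpha>1$ the exponent is larger than theirs. The following examples show that it is optimal for every $\alpha\in[1,2]$.

\begin{example}\label{ex1}
Let $n\ge2$, and put
\[
H_0(y,p)=\tfrac12|p|^2+p_1\cos2\pi y_2-\sin^22\pi y_2,\qquad f(x)=|\sin x_1|^\alpha .
\]
Consider the following data.
\begin{itemize}
\item[(a)] $m=1$, $H_1=H_0-f(x)$, and $\varphi_1=0$.
\item[(b)] $m=2$, $H_1=H_0+u_1-u_2$, $H_2=\frac12|p|^2-2\pi^2\sin^2\pi y_1$, and $(\varphi_1,\varphi_2)=(0,f)$.
\item[(c)] $m=2$, $H_1=H_0+u_2$, $H_2=\frac12|p|^2$, $(\varphi_1,\varphi_2)=(0,\cos x_1)$, and $T=3$.
\end{itemize}
Cases (a) and (b) satisfy the assumptions of Theorem \ref{thm1}. In both cases there is $c>0$ such that, for all small $\ep$,
\[
u_1^\ep(0,t)-\bar u_1(0,t)\ge c\,t\ep^\beta\quad\text{for }t\in[\ep^{1/(1+\alpha)},T].
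\]
In case (c) we have $u_1^\ep(0,3)-\bar u_1(0,3)\ge c\sqrt\ep$.
\end{example}

Case (a) with $\alpha=1$ shows that the bound $t\sqrt\ep$ is optimal under (H1)--(H5) in the whole range $t\in[\sqrt\ep,T]$. This answers the question in \cite{MN}. For $\alpha=2$, cases (a) and (b) are real analytic and uniformly convex, so more smoothness cannot improve $\ep^{2/3}$. In particular, $O(\ep)$ fails even for the usual linear coupling with no explicit slow variable. Moreover, the rate $\ep^{2/3}$ falls back to $\sqrt\ep$ if any one of (S1), (S2), (S3) is dropped. This is shown, respectively, by (a) with $\alpha=1$, by (c), and by (b) with $\alpha=1$.

\begin{example}\label{ex2}
Let $n=1$, $m=2$, $T=1$ and $\alpha\in[1,2]$. There is $\bH$ satisfying the assumptions of Theorem \ref{thm1} such that, for zero initial data and all small $\ep$,
\[
\|\bu^\ep(\cdot,1)-\bar\bu(\cdot,1)\|_{\Li}\ge c\,\ep^\beta .
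\]
\end{example}

For $\alpha>1$ we do not claim that the dependence on $t$ in Theorem \ref{thm1} is optimal. We also leave open whether (S3) is needed for a single equation depending on its unknown.

Let us describe the proof. Following \cite{MN}, we insert $\bar\bu$ in the coupling to obtain scalar equations. Following \cite{HJ}, we divide a minimizing curve into pieces of duration $h$. Freezing the slow variable on each piece gives the error $h+\ep/h$, and hence $\sqrt\ep$. We expand to first order in the slow variable instead, aiming at $h^\alpha+\ep/h$. The obstacle is that the first-order term produces on each piece a signed area in phase space, and these areas may add up to a quantity $\cA$ of order $h$. The new ingredient is Lemma \ref{key}. By reweighting the velocities of the given curve, we build competitors for the \emph{effective} problem which gain $2|\cA|$. This forces $\cA$ to be small for almost minimizing curves.

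The cutting of curves that we use comes from Burago \cite{Bu} and Tran and Yu \cite{TY}, and its relation to the Hobby--Rice theorem is noted in \cite{Co}. Generating a prescribed area by small loops is a familiar device in sub-Riemannian geometry and rough path theory. The Hamiltonian $H_0$ has two cheap channels with a cost for switching between them, in the spirit of Hedlund's example \cite{He}.

We also treat the stationary system
\begin{equation}\label{S}\tag{E$^\lambda_\ep$}
\lambda u_i^\ep+H_i\Big(x,\frac x\ep,Du_i^\ep,\bu^\ep\Big)=0\quad\text{in }\R^n,\quad i\in\{1,\dots,m\},
\end{equation}
whose limit is
\begin{equation}\label{S0}\tag{$\bar{\mathrm E}_\lambda$}
\lambda\bar u_i+\bar H_i(x,D\bar u_i,\bar\bu)=0\quad\text{in }\R^n,\quad i\in\{1,\dots,m\}.
\end{equation}

\begin{result}\label{thm2}
Let $\alpha\in[1,2]$ and $\lambda>\Theta$. Assume {\rm(H1)--(H5)} and, if $\alpha>1$, also {\rm(S1)} and {\rm(S2)}. There is $C>0$, depending only on $n$, $\alpha$, $\bH$ and $\lambda$, such that the solutions of \eqref{S} and \eqref{S0} satisfy
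\[
\|\bu^\ep-\bar\bu\|_{\Li}\le C\ep^\beta\quad\text{for all }\ep\in(0,1).
\]
For $n\ge2$ the exponent $\beta$ is optimal.
\end{result}

In \cite[Theorem 2]{MN} the rate $\sqrt\ep$ is proved under the additional assumption that $\bH$ is invariant under $\bu\mapsto\bu+(c,\dots,c)$. The case $\alpha=1$ of Theorem \ref{thm2} removes that assumption.

\begin{remark}
Suppose that (S2) holds and that $c\mapsto H_i(x,y,p,\bu+(c,\dots,c))$ is nondecreasing. Then Theorem \ref{thm2} is valid for every $\lambda>0$. Indeed, $H_i-\Theta u_i$ is nonincreasing in every $u_j$, and it decreases by at most $\Theta c$ when all the $u_j$ increase by $c$. It is therefore $\Theta$-Lipschitz in $\bu$, and we can apply the theorem to it with discount $\lambda+\Theta$.
\end{remark}

Section \ref{sec:pre} collects the tools and proves the semiconcavity of $\bar\bu$. Theorem \ref{thm1} and the examples are proved in Section \ref{sec:thm1}, and Theorem \ref{thm2} in Section \ref{sec:thm2}.

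\section{Preliminaries}\label{sec:pre}

Constants $C,c>0$ depend only on the data and may change from line to line. We write $Q=\R^n\times[0,T]$ and denote its points by $X=(x,t)$.

\begin{lemma}\label{wp}
Assume {\rm(H1)--(H5)}. Then $\bar H_i$ satisfies {\rm(H1)--(H5)} with the same $\Theta$. Problems \eqref{E} and \eqref{E0}, and for $\lambda>\Theta$ problems \eqref{S} and \eqref{S0}, have unique solutions. These are bounded and Lipschitz, uniformly in $\ep$.
\end{lemma}

This is proved in \cite[Lemmas 2.1--2.3, 4.1 and 4.2]{MN}. There (H1) is stated without the restriction $|\bu|\le R$. Our case follows by truncating the components of $\bu$, because the bounds on $|\bu^\ep|$ and $|\bar\bu|$ involve only $\Theta$, $T$, $\lambda$, $\|\varphi_i\|_{\Li}$ and $\sup|\bH(x,y,0,\mathbf 0)|$.

We next recall some standard facts on scalar equations; see \cite{Ev,Tr}. Call $G:Q\times\T^n\times\R^n\to\R$ \emph{admissible} if it is bounded and uniformly continuous for bounded $p$, convex and uniformly coercive in $p$, and Lipschitz in $X$ uniformly in $(y,p)$. Let $\bar G(X,p)$ be its effective Hamiltonian. For $\mu\ge0$ and a bounded Lipschitz function $g$, let $w^\ep$ and $\bar w$ solve
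\begin{equation}\label{scalar}
\partial_tw^\ep+\mu w^\ep+G\Big(X,\frac x\ep,Dw^\ep\Big)=0,\qquad
\partial_t\bar w+\mu\bar w+\bar G(X,D\bar w)=0,
\end{equation}
with initial value $g$. These functions are bounded and Lipschitz uniformly in $\ep$, and $w^\ep\to\bar w$ locally uniformly.

Suppose that $|Dw^\ep|\le R$, and let $M$ bound the subgradients of $G(X,y,\cdot)$ on $\{|p|\le R\}$. Put
\[
G^*(X,y,v):=\max_{|p|\le R}\big(p\cdot v-G(X,y,p)\big).
\]
For $|p|\le R$ we have $G=\max_{|v|\le M}(p\cdot v-G^*)$. Hence $w^\ep$ solves the corresponding Bellman equation, and
\begin{equation}\label{control}
e^{\mu t}w^\ep(x,t)=\inf_{\gamma(t)=x,\ |\dot\gamma|\le M}\Big\{g(\gamma(0))+\int_0^te^{\mu s}G^*\Big(\gamma(s),s,\frac{\gamma(s)}\ep,\dot\gamma(s)\Big)\,ds\Big\}.
\end{equation}

\begin{lemma}\label{cut}
Let $I$ be a compact interval and $F\in L^1(I;\R^l)$.
\begin{itemize}
\item[(a)] There is $\sigma:I\to\{-1,1\}$ with at most $l$ jumps such that $\int_I\sigma F=0$.
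\item[(b)] For every integer $j\ge0$ there is a union $E\subset I$ of at most $l$ intervals such that $\int_EF=2^{-j}\int_IF$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the Hobby--Rice theorem \cite{HR}. Part (b), for which see also \cite{SW}, follows by induction from $E=I$. Given $E$, apply (a) to $F\mathbf 1_E$. The jumps of $\sigma$ divide $E$ into at most $2l$ intervals. Each of the sets $E\cap\{\sigma=\pm1\}$ carries half of $\int_EF$, and one of them consists of at most $l$ intervals.
\end{proof}

We will use a product rule for $\Delta$. If $f$ is bounded and Lipschitz on $Q$ and $\phi=\phi(t)$ is smooth, then
\begin{equation}\label{product}
\big|\Delta(\phi f)-\phi(t^\theta)\Delta f\big|\le C\theta(1-\theta)|X^1-X^0|^\alpha .
\end{equation}
Indeed, the difference on the left equals
\[
\big((1-\theta)f(X^0)+\theta f(X^1)\big)\Delta\phi+\theta(1-\theta)\big(\phi(t^1)-\phi(t^0)\big)\big(f(X^1)-f(X^0)\big),
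\]
which is bounded by $C\theta(1-\theta)\min\{1,|X^1-X^0|^2\}$.

The next lemma adapts to systems the usual proof that value functions are semiconcave \cite{CS}.

\begin{lemma}\label{semi}
Assume {\rm(H1)--(H5)}, {\rm(S1)} and {\rm(S2)}. Then $\bar H_i$ satisfies {\rm(S1)} and {\rm(S2)}. If {\rm(S3)} also holds, each component of the solution of \eqref{E0} is $\alpha$-semiconcave on $Q$.
\end{lemma}

\begin{proof}
By convexity, $\bar H_i(x,p,\bu)\le c$ as soon as some Lipschitz function $\chi$ on $\T^n$ satisfies $H_i(x,y,p+D\chi,\bu)\le c$ a.e. This gives (S2). For (S1), take $\chi=(1-\theta)\chi^0+\theta\chi^1$, where $\chi^0,\chi^1$ are correctors at $(x^0,p^0,\bu^0)$ and $(x^1,p^1,\bu^1)$. Their gradients are bounded in terms of $R$, so (S1) for $H_i$ applies.

Now let $R$ bound $|\bar\bu|$ and all $|D\bar u_i|$, let $M$ bound the subgradients in $p$ of all $\bar H_i$ on $\{|p|,|\bu|\le R\}$, and set
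\[
\Lambda_i(x,v,\bu):=\max_{|p|\le R}\big(p\cdot v-\bar H_i(x,p,\bu)\big)+\Theta u_i,\qquad
\ell_{i,v}(X):=\Lambda_i(x,v,\bar\bu(X)).
\]
Testing the maximum at $(x^\theta,\bu^\theta)$ with $p^\theta$, where $p^0,p^1$ are maximizers at the endpoints, we see that $\Lambda_i$ is $\alpha$-semiconcave in $(x,\bu)$ for $|\bu|\le R$. It is also nondecreasing in every $u_j$, including $u_i$, and $2\Theta$-Lipschitz in $\bu$. Since $\bar\bu$ is Lipschitz, it follows that
\begin{equation}\label{ell}
\Delta\ell_{i,v}\le C\theta(1-\theta)|X^1-X^0|^\alpha+2\Theta\max_j(\Delta\bar u_j)_+ .
\end{equation}
Apply \eqref{control} to $\bar u_i$ with $\mu=\Theta$, and rescale time to $[0,1]$. This gives
\[
\bar u_i(X)=\inf_{v}\Big\{e^{-\Theta t}\varphi_i\Big(x-t\int_0^1v\Big)+\int_0^1te^{-\Theta t(1-r)}\ell_{i,v(r)}(\Phi_rX)\,dr\Big\},
\]
where $v:[0,1]\to\R^n$ is measurable, $|v|\le M$, and $\Phi_r(x,t)=(x-t\int_r^1v,\ rt)$. The linear map $\Phi_r$ sends $Q$ into $Q$ and does not increase the norm $\|(x,t)\|=|x|+M|t|$.

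Fix $\theta$ and $\delta>0$. Let $S(\tau)$ be the supremum of $(\Delta\bar u_j)_+$ over all $j$ and all $X^0,X^1\in Q$ with $\|X^1-X^0\|\le\delta$ and $t^\theta\le\tau$. The function $S$ is bounded and nondecreasing. Take an almost optimal control at $X^\theta$, and use it at $X^0$ and $X^1$. By (S3), \eqref{product} and \eqref{ell},
\[
S(\tau)\le C\theta(1-\theta)\delta^\alpha+2\Theta\int_0^\tau S(s)\,ds .
\]
Gronwall's inequality gives $S(T)\le C\theta(1-\theta)\delta^\alpha$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}

We first study \eqref{scalar}. Let $G$ be admissible, and assume that for every $R>0$ and $|p^0|,|p^1|\le R$,
\begin{equation}\label{G}
G(X^\theta,y,p^\theta)\le(1-\theta)G(X^0,y,p^0)+\theta G(X^1,y,p^1)+K_R\,\theta(1-\theta)|X^1-X^0|^\alpha .
\end{equation}
For $\alpha=1$ this follows from admissibility.

Let $R_0$ bound $|Dw^\ep|$ and $|D\bar w|$ for all $\ep$. Choose $R\ge R_0$ so that $|p+D\chi|\le R$ for every corrector $\chi$ of $G$ with $|p|\le R_0$. With this $R$, define $M$ and $G^*$ as in Section \ref{sec:pre}, and put
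\[
U^\ep=e^{\mu t}w^\ep,\qquad \bar U=e^{\mu t}\bar w,\qquad L(X,y,v)=e^{\mu t}G^*(X,y,v)\quad(|v|\le M).
\]
By \eqref{G} and \eqref{product}, the continuous function $L$ is Lipschitz and $\alpha$-semiconcave in $X$, uniformly in $(y,v)$. Hence there are a constant $K$ and a Borel function $\mathbf q(X,y,v)\in\R^{n+1}$ with $|\mathbf q|\le K$ such that
\begin{equation}\label{super}
L(Y,y,v)\le L(X,y,v)+\mathbf q(X,y,v)\cdot(Y-X)+K|Y-X|^\alpha\quad\text{for all }Y\in Q.
\end{equation}
To see this, note that $D_XL$ has the required property wherever it exists, by letting $\theta\to0$. Passing to limits, we find that the set of suitable vectors is nonempty at every point. This set is compact and convex and has closed graph, so its element of least norm is a Borel function.

Fix $(x,t)\in Q$ with $t>0$ and an integer $N\ge1$. All constants below are independent of $x,t,N,\ep$. Set
\[
h=t/N,\qquad I_k=[(k-1)h,kh],\qquad d=2n+2,\qquad V=M+1+K,
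\]
and
\[
\cE:=h^2+th^\alpha+N\ep .
\]
We need a class of curves which is stable under cutting and pasting. We therefore allow the fast variable to jump, and we attach to each time an affine upper bound for $L$.

\begin{definition}
An \emph{$\ep$-chain} consists of a Lipschitz curve $\gamma:[0,t]\to\R^n$ with $\gamma(t)=x$ and $|\dot\gamma|\le M$, a map $y:[0,t]\to\T^n$, and bounded measurable functions $a:[0,t]\to\R$ and $q:[0,t]\to\R^{n+1}$ with $|q|\le K$. Writing $X(s)=(\gamma(s),s)$, we require the following for $k=1,\dots,N$.
\begin{itemize}
\item[(i)] $I_k$ splits into at most $d+1$ intervals, in the interior of each of which $y-\gamma/\ep$ is constant in $\T^n$.
\item[(ii)] For a.e.\ $s\in I_k$ and all $Y\in Q$,
\[
L(Y,y(s),\dot\gamma(s))\le a(s)+q(s)\cdot Y+K\big(|Y-X(kh)|+Vh\big)^\alpha .
\]
\end{itemize}
\end{definition}

Given a chain, let $P(s)=\int_0^sq$. The path $Z=(X,P):[0,t]\to\R^d$ is $V$-Lipschitz. Let $\bar Z$ be its piecewise affine interpolation at the times $kh$. Define a bilinear form on $\R^d$ and a quadratic form on Lipschitz paths by
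\[
B\big((X,P),(X',P')\big)=X\cdot P',\qquad \cB[Z]=\int_0^tB(Z,\dot Z)\,ds .
\]
The \emph{action}, the \emph{polygonal action} and the \emph{area} of the chain are
\[
\cJ=g(\gamma(0))+\int_0^ta+\cB[Z],\qquad
\cJ_0=g(\gamma(0))+\int_0^ta+\cB[\bar Z],\qquad
\cA=\cJ-\cJ_0 .
\]
Note that $\cJ=g(\gamma(0))+\int_0^t(a+q\cdot X)\,ds$. By \eqref{super}, every curve $\gamma$ in \eqref{control} defines an $\ep$-chain through
\begin{equation}\label{true}
y=\gamma/\ep,\qquad q=\mathbf q(X,y,\dot\gamma),\qquad a=L(X,y,\dot\gamma)-q\cdot X .
\end{equation}
Its action is the quantity minimized in \eqref{control}.

\begin{lemma}\label{real}
Every $\ep$-chain satisfies $U^\ep(x,t)\le\cJ+C\cE$.
\end{lemma}

\begin{proof}
On an interval $(s_1,s_2)$ as in (i), we have $y=(\gamma+z)/\ep$ in $\T^n$ for some $z$ with $|z|\le\sqrt n\,\ep$. Apply the dynamic programming inequality to $\gamma+z$. Since $U^\ep$ and $L$ are Lipschitz in $x$, we obtain from (ii)
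\[
U^\ep(X(s_2))-U^\ep(X(s_1))\le\int_{s_1}^{s_2}L(X,y,\dot\gamma)\,ds+C\ep\le\int_{s_1}^{s_2}(a+q\cdot X+Ch^\alpha)\,ds+C\ep .
\]
Now sum over the at most $(d+1)N$ intervals.
\end{proof}

The following estimate is the heart of the proof.

\begin{lemma}\label{key}
Every $\ep$-chain satisfies $\bar U(x,t)\le\cJ_0-2|\cA|+C\cE$.
\end{lemma}

\begin{proof}
\emph{Step 1: weighted averages of velocities.} For $Y=(z,\tau)\in Q$ and $W=(v,v_0)\in\R^n\times\R$, let
\[
\bar L(Y,W):=e^{\mu\tau}\max_{|p|\le R_0}\big(p\cdot v-v_0\bar G(Y,p)\big).
\]
At a.e.\ $Y$, the space-time gradient of $\bar U$ is $e^{\mu\tau}(p,-\bar G(Y,p))$ with $p=D\bar w(Y)$. Since $\bar L$ is continuous, mollification of $\bar U$ gives
\begin{equation}\label{dom}
\bar U(Y(t))-\bar U(Y(0))\le\int_0^t\bar L(Y(r),\dot Y(r))\,dr
\end{equation}
for every Lipschitz curve $Y:[0,t]\to Q$ which lies in the interior of $Q$ for $0<r<t$.

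We claim that if $\omega:I_k\to[0,2/h]$ has Lipschitz constant at most $h^{-2}$, then for every $Y\in Q$,
\begin{equation}\label{weight}
\bar L\Big(Y,\int_{I_k}\omega\dot X\,ds\Big)\le\int_{I_k}\omega\,L(Y,y,\dot\gamma)\,ds+\frac{C\ep}h .
\end{equation}
Fix $|p|\le R_0$. Let $\chi$ be a corrector at $(Y,p)$ with $\chi(0)=0$, so that $|\chi|\le C$. Since $|p+D\chi|\le R$, its mollifications $\chi_\nu$ satisfy
\[
(p+D\chi_\nu(y))\cdot v-\bar G(Y,p)\le G^*(Y,y,v)+o(1)\quad\text{as }\nu\to0,
\]
uniformly for $y\in\T^n$ and $|v|\le M$. Take $y=y(s)$ and $v=\dot\gamma(s)$, multiply by $\omega(s)$, and integrate. On each interval in (i) we have $D\chi_\nu(y)\cdot\dot\gamma=\ep\frac d{ds}\chi_\nu(y)$. Integration by parts therefore gives $|\int_{I_k}\omega\,D\chi_\nu(y)\cdot\dot\gamma\,ds|\le C\ep/h$. Letting $\nu\to0$ and maximizing over $p$ proves \eqref{weight}.

\smallskip
\emph{Step 2: the area matrices.} Let $c_k=\frac12\big(Z((k-1)h)+Z(kh)\big)$. Then $|Z-c_k|\le Vh/2$ on $I_k$. Define a $d\times d$ matrix $A_k$ by
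\[
A_k\eta=\int_{I_k}\big((Z(s)-c_k)\cdot\eta\big)\,\dot Z(s)\,ds .
\]
The number $\eta\cdot A_k\eta$ is the increment of $\frac12((Z-c_k)\cdot\eta)^2$ over $I_k$, which is zero. Thus $A_k$ is skew-symmetric. For every orthonormal basis $\eta_1,\dots,\eta_d$ of $\R^d$,
\begin{equation}\label{trace}
\sum_{j=1}^dB(\eta_j,A_k\eta_j)=\int_{I_k}B(Z-c_k,\dot Z)\,ds=:\cA_k .
\end{equation}
Since $\int_{I_k}B(\bar Z,\dot{\bar Z})\,ds=\int_{I_k}B(c_k,\dot Z)\,ds$, we have $\sum_k\cA_k=\cA$.

\smallskip
\emph{Step 3: small loops with prescribed area.} Choose $\rho\in\{-2dV,2dV\}$ with $\rho\cA\le0$. Let $\eta_1,\dots,\eta_d:[0,t]\to\R^d$ be the continuous solutions of
\[
\dot\eta_j=\frac{A_k\eta_j}{\rho Vh^3}\quad\text{on }I_k
\]
which start from the standard basis. By skew-symmetry, they form an orthonormal basis at every time. Lemma \ref{cut}(a) provides $\sigma_j:[0,t]\to\{-1,1\}$, with at most $d$ jumps in the whole of $[0,t]$, such that the path
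\[
\xi_j(r):=\rho h\int_0^r\sigma_j\dot\eta_j\,ds
\]
satisfies $\xi_j(0)=\xi_j(t)=0$.

Between two jumps of $\sigma_j$, the difference $\xi_j-\rho h\sigma_j\eta_j$ is constant. As $|\eta_j|=1$ and there are at most $d$ jumps, these constants are $O(h)$, and $|\xi_j|\le Ch$. If the constant is $\kappa$ on $(r_1,r_2)$, then
\[
\int_{r_1}^{r_2}B(\xi_j,\dot\xi_j)\,dr=\rho^2h^2\int_{r_1}^{r_2}B(\eta_j,\dot\eta_j)\,dr+B\big(\kappa,\xi_j(r_2)-\xi_j(r_1)\big),
\]
and the last term is $O(h^2)$. Summing and using \eqref{trace}, we get
\begin{equation}\label{loops}
\frac1d\sum_{j=1}^d\cB[\xi_j]=\frac{\rho^2h^2}d\sum_{k=1}^N\frac{h\,\cA_k}{\rho Vh^3}+O(h^2)=-2|\cA|+O(h^2).
\end{equation}

\smallskip
\emph{Step 4: the competitors.} Fix $j$ and write $\bar Z\pm\xi_j=(Y^\pm,P^\pm)$. For $r,s\in I_k$, let
\[
\omega_r^\pm(s)=\frac1h\Big(1\pm\sigma_j(r)\frac{(Z(s)-c_k)\cdot\eta_j(r)}{Vh}\Big).
\]
As a function of $s$, this weight takes values in $[\frac1{2h},\frac3{2h}]$ and is $h^{-2}$-Lipschitz. For a.e.\ $r\in I_k$,
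\begin{equation}\label{velocity}
\int_{I_k}\omega_r^\pm\dot Z\,ds=\dot{\bar Z}(r)\pm\sigma_j(r)\frac{A_k\eta_j(r)}{Vh^2}=\big(\dot Y^\pm(r),\dot P^\pm(r)\big).
\end{equation}
In particular, the time component of $Y^\pm$ is strictly increasing. Since $\xi_j$ vanishes at both ends, $Y^\pm$ runs in $Q$ from $(\gamma(0),0)$ to $(x,t)$. Moreover, $|Y^\pm(r)-X(kh)|\le Ch$ for $r\in I_k$. By \eqref{weight}, \eqref{velocity} and (ii),
\[
\bar L\big(Y^\pm(r),\dot Y^\pm(r)\big)\le\int_{I_k}\omega_r^\pm a\,ds+Y^\pm(r)\cdot\dot P^\pm(r)+C\Big(h^\alpha+\frac\ep h\Big).
\]
Insert this in \eqref{dom} and average over the two signs. We have $\frac12(\omega_r^++\omega_r^-)=1/h$ and $\frac12(\cB[\bar Z+\xi_j]+\cB[\bar Z-\xi_j])=\cB[\bar Z]+\cB[\xi_j]$. Therefore
\[
\bar U(x,t)\le\cJ_0+\cB[\xi_j]+C(th^\alpha+N\ep).
\]
Averaging over $j$ and using \eqref{loops} finishes the proof.
\end{proof}

\begin{lemma}\label{rescale}
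Let $\hat\ep=2^{-j}\ep$ with $j\in\N$, and let $(\hat\gamma,\hat y,\hat a,\hat q)$ be an $\hat\ep$-chain of the form \eqref{true}. Then there is an $\ep$-chain with the same polygonal action.
\end{lemma}

\begin{proof}
Let $\hat v$ be the velocity of $\hat\gamma$. Apply Lemma \ref{cut}(b) on $I_k$ to $F=(\hat v,1,\hat q,\hat a)$, which has $d+1$ components. We get a union $E_k$ of at most $d+1$ intervals, of total length $2^{-j}h$. Let $\psi$ map each $I_k$ onto $E_k$, up to finitely many points, in an increasing and piecewise affine way with slope $2^{-j}$. Then
\begin{equation}\label{same}
\int_{I_k}F\circ\psi=2^j\int_{E_k}F=\int_{I_k}F .
\end{equation}
Define $\gamma(t)=x$ and $(\dot\gamma,y,a,q)=(\hat v,\hat y,\hat a,\hat q)\circ\psi$. Where $\psi$ is affine, $\dot y=2^{-j}\dot\gamma/\hat\ep=\dot\gamma/\ep$, which gives (i). By \eqref{same}, all the points $Z(kh)$ and the integral $\int_0^ta$ are the same as for the original chain. Hence (ii) is inherited, and $\cJ_0$ is unchanged.
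\end{proof}

\begin{lemma}\label{scalarrate}
If $G$ is admissible and satisfies \eqref{G}, then the solutions of \eqref{scalar} satisfy
\[
|w^\ep(x,t)-\bar w(x,t)|\le Cr_\ep(t),\qquad\text{where }r_\ep(t):=\ep+t\ep^\beta+(t\ep)^{2/3}.
\]
\end{lemma}

\begin{proof}
Since $\cJ_0-2|\cA|\le\cJ$, Lemma \ref{key} applied to the chains \eqref{true} gives
\[
\bar U(x,t)\le U^\ep(x,t)+C\cE .
\]

For the opposite bound, let $\hat\ep=2^{-j}\ep$. By qualitative homogenization, for large $j$ there is an $\hat\ep$-chain of the form \eqref{true} with action at most $\bar U(x,t)+\cE$. Let $\cJ_0$ be its polygonal action, let $\hat\cA$ be its area, and put $\delta=\cJ_0-\bar U(x,t)$. The choice of the chain and Lemma \ref{key}, at the scale $\hat\ep\le\ep$, give
\[
\delta\le|\hat\cA|+\cE,\qquad 2|\hat\cA|\le\delta+C\cE .
\]
Hence $\delta\le C\cE$. Lemma \ref{rescale} provides an $\ep$-chain with the same $\cJ_0$. By Lemma \ref{key} again, its area satisfies $2|\cA|\le\delta+C\cE\le C\cE$. Lemma \ref{real} now yields
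\[
U^\ep(x,t)\le\cJ_0+\cA+C\cE\le\bar U(x,t)+C\cE .
\]

It remains to choose $N$. Let $h_*=\min\{\ep^{1/(1+\alpha)},(t\ep)^{1/3}\}$ and $N=\lceil t/h_*\rceil$. Then $h^2\le(t\ep)^{2/3}$, $th^\alpha\le t\ep^\beta$ and $N\ep\le\ep+t\ep/h_*\le r_\ep(t)$. Thus $\cE\le2r_\ep(t)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm1}}]
The function $\tilde H_i:=H_i-\Theta u_i$ is nonincreasing in $u_i$ and $2\Theta$-Lipschitz in $\bu$. By Lemma \ref{wp},
\begin{equation}\label{frozen}
G_i(X,y,p):=\tilde H_i(x,y,p,\bar\bu(X))
\end{equation}
is admissible. We check \eqref{G} for $\alpha>1$. By (S2), $\tilde H_i$ is nonincreasing in every $u_j$. Lemma \ref{semi} therefore gives
\[
G_i(X^\theta,y,p^\theta)\le\tilde H_i\big(x^\theta,y,p^\theta,(1-\theta)\bar\bu(X^0)+\theta\bar\bu(X^1)\big)+C\theta(1-\theta)|X^1-X^0|^\alpha .
\]
Now \eqref{G} follows from (S1) and the Lipschitz continuity of $\bar\bu$.

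Let $w_i^\ep$ solve \eqref{scalar} with $G=G_i$, $\mu=\Theta$ and $g=\varphi_i$. The corresponding effective solution is $\bar u_i$. The function $u_i^\ep$ solves the same problem as $w_i^\ep$, with $\bu^\ep$ in place of $\bar\bu$ in \eqref{frozen}. Put $\Psi(t)=\|\bu^\ep(\cdot,t)-\bar\bu(\cdot,t)\|_{\Li}$. The scalar comparison principle gives $|u_i^\ep-w_i^\ep|(x,t)\le2\Theta\int_0^t\Psi$. By Lemma \ref{scalarrate},
\[
\Psi(t)\le Cr_\ep(t)+2\Theta\int_0^t\Psi(s)\,ds .
\]
Since $r_\ep$ is nondecreasing, Gronwall's inequality gives $\Psi(t)\le Cr_\ep(t)$. If $\bH$ does not depend on $\bu$, we get the same bound without (S3), by applying Lemma \ref{scalarrate} directly with $G=H_i$ and $\mu=0$.

For $t\ge\sqrt\ep$ we have $\ep\le(t\ep)^{2/3}$, which gives the first estimate. For $t<\sqrt\ep$ we have $r_\ep(t)\le3\ep$, while $\Psi(t)\le Ct$ by Lemma \ref{wp}. This gives the second.
\end{proof}

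We turn to the examples. The Lagrangian of $H_0$ is
\[
L_0(y,v)=\tfrac12|v-e_1\cos2\pi y_2|^2+\sin^22\pi y_2,\qquad e_1=(1,0,\dots,0).
\]
A curve can move at no cost with velocity $e_1$ on $\{y_2=0\}$, and with velocity $-e_1$ on $\{y_2=\frac12\}$. To stay near $\{x_1=0\}$ cheaply it has to switch between them, and each switch has a cost of order $\ep$. The next lemma makes this precise.

\begin{lemma}\label{channel}
We have $\bar H_0\ge0$. Moreover, if $I$ is an interval of length $|I|\ge\ep^{1/(1+\alpha)}$ and $\gamma:I\to\R^n$ is absolutely continuous, then
\[
\int_I\Big(L_0\Big(\frac\gamma\ep,\dot\gamma\Big)+|\sin\gamma_1|^\alpha\Big)\,ds\ge2^{-12}|I|\,\ep^\beta .
\]
\end{lemma}

\begin{proof}
Mollified correctors satisfy $H_0(y,p+D\chi_\nu)\le\bar H_0(p)+o(1)$ everywhere. The left side is at least $p_1+\partial_1\chi_\nu$ on $\{y_2=0\}$, and at least $-p_1-\partial_1\chi_\nu$ on $\{y_2=\frac12\}$. Integrating in $y_1$ gives $\bar H_0(p)\ge|p_1|$.

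Let $h=\ep^{1/(1+\alpha)}\in(\ep,1)$. Since $I$ contains at least $|I|/(2h)$ nonoverlapping intervals of length $h$, it suffices to bound the integral over $[0,h]$ from below by $2^{-11}\ep$. We may assume that $\int_0^hL_0\le\ep/32$.

Put $b(s)=\cos(2\pi\gamma_2(s)/\ep)$. Then $|\dot b|\le2\pi L_0/\ep$, so the oscillation of $b$ on $[0,h]$ is at most $\pi/16$. At some point we have $1-b^2\le1/32$. Hence $b$ has constant sign and $|b|\ge3/4$ on $[0,h]$. For $s\in[0,h/2]$, the Cauchy--Schwarz inequality gives
\[
\int_s^{s+h/2}|\dot\gamma_1-b|\le\Big(\frac h2\cdot\frac\ep{16}\Big)^{1/2}\le\frac h4 .
\]
Thus $h/8\le|\gamma_1(s+h/2)-\gamma_1(s)|\le1$, and so
\[
|\sin\gamma_1(s)|+|\sin\gamma_1(s+h/2)|\ge\sin(h/8)\ge h/16 .
\]
It follows that $\int_0^h|\sin\gamma_1|^\alpha\ge\frac h2(h/32)^\alpha\ge2^{-11}\ep$.
\end{proof}

\begin{proof}[Proof of Example {\rm\ref{ex1}}]
The function $f$ is Lipschitz, and it is $C^{1,\alpha-1}$ if $\alpha>1$. So (a) and (b) satisfy the assumptions of Theorem \ref{thm1}.

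(a) Since $\bar H_0\ge0$, we have $\partial_t\bar u_1\le f$ a.e., and hence $\bar u_1(0,t)\le0$. The control formula and Lemma \ref{channel} give $u_1^\ep(0,t)\ge2^{-12}t\ep^\beta$.

(b) The classical one-dimensional formula \cite{LPV} gives $\bar H_2(p_1e_1)=0$ for $|p_1|\le\int_0^12\pi|\sin\pi s|\,ds=4$. As $|Df|\le2$, we have $\bar u_2=f$. Then $\partial_t\bar u_1+\bar u_1\le f$, so $\bar u_1(0,t)\le0$. By \cite[Theorem 1.1]{TY}, the homogenization error is $O(\ep)$ for a continuous, convex, coercive Hamiltonian $H(y,p)$ and bounded Lipschitz initial data. Thus $u_2^\ep\ge f-C\ep$. By Lemma \ref{channel},
\[
u_1^\ep(0,t)=\inf_{\gamma(t)=0}\int_0^te^{s-t}\Big(L_0\Big(\frac\gamma\ep,\dot\gamma\Big)+u_2^\ep(\gamma,s)\Big)\,ds\ge2^{-12}e^{-T}t\ep^\beta-Ct\ep .
\]

(c) Both $u_2^\ep$ and $\bar u_2$ are equal to
\[
u_2(x,s)=\min_{z\in\R}\Big(\cos z+\frac{(x_1-z)^2}{2s}\Big),
\]
which is even and $2\pi$-periodic in $x_1$. Let $z_s\in[0,\pi]$ be a minimizer for $x_1=0$. For $x_1\in[0,\pi]$, testing with $z=\max\{x_1,z_s\}$ gives
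\[
u_2(0,s)-u_2(x,s)\ge\frac{z_s\min\{x_1,z_s\}}{2s}\ge0 .
\]
For $s\in[2,3]$, the function $\cos z+z^2/(2s)$ is decreasing on $[0,\pi/2]$, so $z_s\ge\pi/2$. For these $s$ we get $u_2(0,s)-u_2(x,s)\ge\frac14|\sin x_1|$ for all $x$. The running cost for $u_1^\ep$ is $L_0-u_2$. Lemma \ref{channel} with $\alpha=1$ and $I=[2,3]$ yields
\[
u_1^\ep(0,3)\ge-\int_0^3u_2(0,s)\,ds+2^{-14}\sqrt\ep .
\]
On the other hand, $\partial_t\bar u_1\le-u_2$, so $\bar u_1(0,3)\le-\int_0^3u_2(0,s)\,ds$.
\end{proof}

\begin{proof}[Proof of Example {\rm\ref{ex2}}]
For $k\ge1$, choose points $x_k\in\R$ and smooth functions $\psi_k:\R\to[0,1]$ with $\psi_k=1$ on $[x_k-k,x_k+k]$, with disjoint supports, and with uniformly bounded $C^2$ norms. Let $\delta_k=2^{-k}$ and
\begin{gather*}
b(x,s)=\sum_{k\ge1}\psi_k(x)\,\delta_k^\alpha\cos(s/\delta_k),\\
H_1=\tfrac12p^2-\sin^22\pi y-b(x,u_2)\cos2\pi y-u_2,\qquad H_2=\tfrac12p^2-1 .
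\end{gather*}
The function $b$ is bounded and Lipschitz with $|\partial_sb|\le1$, and it is $C^{1,\alpha-1}$ if $\alpha>1$. Hence the assumptions of Theorem \ref{thm1} hold. Clearly $u_2^\ep=\bar u_2=t$. Since $\bar H_1\ge\max_y\min_pH_1\ge|b|-u_2$, we have
\[
\bar u_1(x_k,1)\le\frac12-\delta_k^\alpha\int_0^1|\cos(s/\delta_k)|\,ds\le\frac12-\frac{\delta_k^\alpha}4 .
\]

For small $\ep$, let $k$ be the least integer with $2\pi\delta_k^{1+\alpha}\le\ep$. Then $\delta_k^\alpha\ge c\ep^\beta$, and $k$ exceeds the bound $M$ on the speed of minimizing curves. Along a minimizer $\gamma$ for $u_1^\ep(x_k,1)$ we therefore have $b(\gamma(s),s)=\dot\phi(s)$, where $\phi(s)=\delta_k^{1+\alpha}\sin(s/\delta_k)$ and $|\phi|\le\ep/(2\pi)$. Integration by parts gives
\[
\int_0^1\dot\phi\cos\frac{2\pi\gamma}\ep\,ds\ge-\ep-\int_0^1|\dot\gamma|\Big|\sin\frac{2\pi\gamma}\ep\Big|\,ds\ge-\ep-\int_0^1\Big(\frac12\dot\gamma^2+\sin^2\frac{2\pi\gamma}\ep\Big)\,ds .
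\]
The Lagrangian of $H_1$ is $\frac12v^2+\sin^22\pi y+b\cos2\pi y+u_2$, so $u_1^\ep(x_k,1)\ge\frac12-\ep$. Thus $u_1^\ep(x_k,1)-\bar u_1(x_k,1)\ge c\ep^\beta-\ep$, which proves the claim.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}

Here $\bu^\ep$ and $\bar\bu$ denote the solutions of \eqref{S} and \eqref{S0}. We put
\[
\mu=\lambda+\Theta,\qquad \kappa=2\Theta/\mu<1 .
\]

\begin{lemma}\label{semi2}
Under {\rm(S1)} and {\rm(S2)}, each $\bar u_i$ is $\alpha$-semiconcave on $\R^n$.
\end{lemma}

\begin{proof}
Define $\ell_{i,v}(x)=\Lambda_i(x,v,\bar\bu(x))$ as in the proof of Lemma \ref{semi}. Then \eqref{ell} holds, and the infinite horizon control formula reads
\[
\bar u_i(x)=\inf_{|v(\cdot)|\le M}\int_0^\infty e^{-\mu s}\,\ell_{i,v(s)}\Big(x-\int_0^sv\Big)\,ds .
\]
Fix $\theta$ and $\delta$, and let $S<\infty$ be the supremum of $(\Delta\bar u_j)_+$ over all $j$ and $|x^1-x^0|\le\delta$. Using an almost optimal control for $x^\theta$ at $x^0$ and $x^1$, we get $S\le C\theta(1-\theta)\delta^\alpha+\kappa S$. Since $\kappa<1$, the lemma follows.
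\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm2}}]
Define $G_i$ by \eqref{frozen}, now with the time-independent function $\bar\bu$. As before, $G_i$ is admissible and satisfies \eqref{G}; for $\alpha>1$ we use Lemma \ref{semi2}. Let $w_i^\ep$ solve \eqref{scalar} with $G=G_i$, $g=\bar u_i$ and $T=1$. The effective solution is $\bar u_i$ itself, so Lemma \ref{scalarrate} gives
\[
\|w_i^\ep(\cdot,1)-\bar u_i\|_{\Li}\le C\ep^\beta .
\]
Let $\Psi=\|\bu^\ep-\bar\bu\|_{\Li}$. The function $u_i^\ep$ is a stationary solution of the equation for $w_i^\ep$ up to an error of size at most $2\Theta\Psi$, and it differs from $g$ by at most $\Psi$. By comparison,
\[
\|u_i^\ep-w_i^\ep(\cdot,1)\|_{\Li}\le\big(e^{-\mu}+\kappa(1-e^{-\mu})\big)\Psi .
\]
Adding the two bounds and maximizing over $i$, we obtain
\[
(1-\kappa)(1-e^{-\mu})\Psi\le C\ep^\beta .
\]

For optimality, take the Hamiltonian of Example \ref{ex1}(a), for which any $\lambda>0$ is allowed. Since $\bar H_0\ge0$, we have $\lambda\bar u_1\le f$, so $\bar u_1(0)\le0$. Lemma \ref{channel} on $[-1,0]$ gives
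\[
u_1^\ep(0)=\inf_{\gamma(0)=0}\int_{-\infty}^0e^{\lambda s}\Big(L_0\Big(\frac\gamma\ep,\dot\gamma\Big)+f(\gamma)\Big)\,ds\ge2^{-12}e^{-\lambda}\ep^\beta .\qedhere
\]
\end{proof}

\end{document}
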